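\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\inv}{^{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Approximation beyond polynomial rates]{Noncommutative Approximation Beyond Polynomial Rates:\\ Sharp Conditions for Inverse-Closedness}
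\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Banach algebra with a bounded commutative automorphism group, the elements that are approximable by bandlimited elements at a polynomial rate are described by a smoothness condition and form an inverse-closed subalgebra. We extend both parts of this theorem of Gr\"ochenig and Klotz to other rates, with no loss in the rate. We prove a Jackson-Bernstein theorem for regular rates up to the exponential ones, using differences of growing order. We then determine all rates that are preserved by inversion: they are those that satisfy Kesten's bound from the theory of heavy-tailed distributions.

For matrices in the Schur class there is also a threshold among the slow rates. Off-diagonal decay with weight $w$ forces the spectrum on $\ell^p$ to be independent of $p$ if and only if $\sum \log w(n)/(n\log^2 n)=\infty$. This gives the exact form of the growth condition in the theorem of Gr\"ochenig and Leinert on weighted Schur algebras.
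\end{abstract}
\maketitle

\section{Introduction}

The inverse of an infinite matrix can often be approximated by banded matrices as well as the matrix itself. A model case is due to Gr\"ochenig and Klotz~\cite{GK}. Let $E_n(A)$ be the distance from $A$ to the matrices of bandwidth $n$ in the operator norm on $\ell^2(\bbZ^d)$. If $A$ is invertible and $r>0$, then
\begin{equation}\label{eq:model}
E_n(A)=O(n^{-r})\quad\Longrightarrow\quad E_n(A\inv)=O(n^{-r}).
\end{equation}
This is an instance of their main result, which concerns a Banach algebra $\mA$ with a bounded $d$-parameter automorphism group. The elements that can be approximated at the rate $\sigma^{-r}$ by elements of bandwidth $\sigma$ form the H\"older-Zygmund space $\Lambda_r(\mA)$, and this space is an inverse-closed subalgebra of $\mA$ \cite[Theorems~5.9 and~3.21]{GK}. Inverse-closed approximation algebras go back to Almira and Luther~\cite{AL}.

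Later work has added (a) Besov and Bessel potential algebras, still of polynomial order~\cite{Klo12}, (b) norm estimates for the inverse~\cite{GK14,SS}, and (c) classes of infinite smoothness~\cite{Klo14,CW}. In (c) the rate of approximation is not kept. The Carleman classes of \cite{Klo14} are described as unions of approximation spaces over all dilations of the rate, so that $E_n(A)=O(e^{-\sqrt n})$ leads only to $E_n(A\inv)=O(e^{-c\sqrt n})$ for some $c>0$. The Dales-Davie algebras of \cite{Klo14} need no such union, but they are defined by sums of norms of derivatives and not by a rate. The general estimates of \cite{BL} also enlarge the bandwidth. Conditions on the entries in the tradition of Jaffard~\cite{Jaf} admit subexponential weights without loss~\cite{Bas97,GL,Sun}, but they do not measure approximation in the operator norm.

Which rates may replace $n^{-r}$ in \eqref{eq:model}, and which smoothness do they express? We answer the first question completely and the second for regular rates.

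By a \emph{rate} we mean a nondecreasing unbounded function $w\colon[0,\infty)\to[1,\infty)$. Let $\mE_w(\mA)$ be the space of all $a\in\mA$ with $E_n(a)=O(1/w(n))$, where $E_n(a)$ is the distance to the elements of bandwidth $n$. We call $w$ \emph{regular} if, on $[1,\infty)$, the function $\log w$ is $C^1$ and concave and the local exponent
\[
r(\sigma)=\sigma w'(\sigma)/w(\sigma)
\]
is positive and nondecreasing. Examples are $\sigma^r$, $e^{c\sigma^\beta}$ with $0<\beta\le1$, and, after modification on a bounded interval, $\exp(\log^s\sigma)$ with $s>1$ and $\exp(\sigma/\log^s\sigma)$ with $s>0$.

A modulus of smoothness $\omega^{(k)}_h$ of fixed order cannot distinguish rates that are faster than $\sigma^{k}$. We therefore let the order grow with the bandwidth.

\begin{thm}\label{thm:JB}
Let $\mA$ be a Banach algebra with a bounded $d$-parameter automorphism group, let $w$ be a regular rate, and put $k(\sigma)=\lceil 4r(\sigma)(r(\sigma)+1)\rceil$. A continuous element $a\in\mA$ belongs to $\mE_w(\mA)$ if and only if
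\begin{equation}\label{eq:smooth}
\sup_{\sigma\ge1}\; w(\sigma)\,2^{-k(\sigma)}\,\omega^{(k(\sigma))}_{1/(2\sigma)}(a)<\infty .
\end{equation}
\end{thm}

For $w(\sigma)=\sigma^r$ the order is a constant $k>r$, and we recover \cite[Theorem~5.9]{GK}. For $w(\sigma)=e^{\sqrt\sigma}$ the order is $\lceil\sigma+2\sqrt\sigma\rceil$. Direct and inverse theorems for groups of operators were also proved in \cite{GT,Tor}. The dependence of Jackson's inequality on the order $k$, including the factor $2^{-k}$, was studied in \cite{FKS}.

The answer to the first question is best stated in the language of probability. Given a rate $w$, let $\zeta_1,\zeta_2,\dots$ be independent random variables with values in $\bbN_0$ and $\bbP(\zeta_i>n)=1/w(n)$, and put $Y_k=\zeta_1+\dots+\zeta_k$. We consider \emph{Kesten's bound}: for every $\lambda>1$ there is $C_\lambda$ such that
\begin{equation}\label{K}\tag{K}
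\bbP(Y_k>n)\le \frac{C_\lambda\,\lambda^k}{w(n)}\qquad\text{for all }k\ge1,\ n\ge0 .
\end{equation}

\begin{thm}\label{thm:K}
For an arbitrary rate $w$ and any $d\geq 1$ the following are equivalent.
\begin{enumerate}
\item[(i)] $w$ satisfies \eqref{K}.
\item[(ii)] For every Banach algebra $\mA$ with a bounded $d$-parameter automorphism group, $\mE_w(\mA)$ is an inverse-closed subalgebra of $\mA$.
\item[(iii)] If $A$ is invertible on $\ell^2(\bbZ^d)$ and $E_n(A)=O(1/w(n))$ in the operator norm, then $E_n(A\inv)=O(1/w(n))$.
\item[(iv)] If $A$ is invertible on $\ell^2(\bbZ^d)$ and
\[
\sum_{\abs m>n}\ \sup_{x\in\bbZ^d}\abs{A(x,x-m)}=O(1/w(n)),
\]
then $A\inv$ satisfies an estimate of the same form.
\end{enumerate}
\end{thm}

For $w(n)=(1+n)^r$, statements (iii) and (iv) contain Theorems~1.2 and~1.3 of \cite{GK}. Condition \eqref{K} holds for all doubling rates, for $e^{cn^\beta}$ with $0<\beta<1$, and for $\exp(n/\log^s n)$. Thus the rate $e^{-\sqrt n}$ is inherited exactly. In contrast to the theory of weighted $\ell^1$-algebras, the Gelfand-Raikov-Shilov (GRS) condition $w(n)^{1/n}\to1$ does not suffice, even if $\log w$ is concave. For convolution operators, (iv) is close to the Banach algebra methods for heavy tails that began with \cite{CNW}; see also \cite{WY}. The main point of Theorem~\ref{thm:K} is that the same scalar condition governs every algebra, including $\mB(\ell^2)$.

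Our third result concerns slow rates. Let $\mS_w$ be the class of matrices over $\bbZ^d$ with
\[
\norm A_{\mS_w}=\max\Big\{\sup_x\sum_y\abs{A(x,y)}w(\abs{x-y}),\ \sup_y\sum_x\abs{A(x,y)}w(\abs{x-y})\Big\}<\infty,
\]
and let $\mS_0$ be the unweighted Schur algebra. Building on Barnes~\cite{Bar}, Gr\"ochenig and Leinert~\cite{GL} proved that $\mS_w$ is inverse-closed in $\mB(\ell^2)$ if $\log w$ is concave, $w$ satisfies the GRS condition, and $w(n)\ge c(1+n)^\delta$ for some $\delta>0$. See \cite{Sun,KB} for extensions, which also require growth of power type. Tessera~\cite{Tes} showed that $\mS_0$ is not inverse-closed. We know of no earlier result for the weights in between. The threshold turns out to be the condition
\begin{equation}\label{D}\tag{D}
\sum_{n=2}^\infty\frac{\log w(n)}{n\log^2 n}=\infty .
\end{equation}

\begin{thm}\label{thm:S}
Let $w$ be a rate.
\begin{enumerate}
\item[(i)] Assume \eqref{D}. If $A\in\mE_w(\mS_0)$, in particular if $A\in\mS_w$, and $A$ is invertible on some $\ell^p(\bbZ^d)$, $1\le p\le\infty$, then $A\inv\in\mS_0$. Hence the spectrum of $A$ on $\ell^p$ does not depend on $p$.
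\item[(ii)] If \eqref{D} fails, there is a real symmetric matrix in $\mS_w$ that is positive and invertible on $\ell^2$ but not injective on $\ell^\infty$.
\item[(iii)] $\mE_w(\mS_0)$ is inverse-closed in $\mB(\ell^2)$ if and only if \eqref{D} and \eqref{K} hold.
\item[(iv)] Let $\log w$ be concave and $w(0)=1$. Then $\mS_w$ is inverse-closed in $\mB(\ell^2)$ if and only if $w$ satisfies \eqref{D} and the GRS condition.
\end{enumerate}
\end{thm}

For example, a weight equal to $n^{1/(\log\log n)^s}$ for large $n$ satisfies \eqref{D} exactly when $s\le1$. No power of $\log n$ does, and neither does $\exp(\log^\beta n)$ for $\beta<1$. The proof of (i) refines Brandenburg's squaring argument~\cite{Bra}. The example in (ii) lives on a regular tree, as Tessera's does. We damp its edges and number its vertices by the van Emde Boas layout, a device from the theory of data structures~\cite{BDF}.

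\emph{Outlook.} All weights in this paper are radial and monotone. We do not know the analogue of \eqref{D} for a general submultiplicative weight on $\bbZ^d$.

Section~2 fixes the setting and lists the results that we take from \cite{GK}. Sections~3, 4 and~5 contain the proofs of Theorems~\ref{thm:JB}, \ref{thm:K} and~\ref{thm:S}, and can be read independently, apart from the proof of Theorem~\ref{thm:S}(iii). In Section~5 we also remove the concavity from Theorem~\ref{thm:S}(iv).

\section{Resources}

\subsection{Notation}
We write $\abs x$ for the maximum norm of $x\in\bbZ^d$, $\abs t_1$ for the $1$-norm of $t\in\bbR^d$, and $e_1,\dots,e_d$ for the unit vectors. The Fourier transform is $\mF\mu(\xi)=\int e^{-2\pi i t\cdot\xi}\,d\mu(t)$. Banach algebras are unital, and $\rho_\mA$ is the spectral radius in $\mA$. A subset of $\mA$ is \emph{inverse-closed} if it contains the inverse of each of its elements that is invertible in $\mA$. The constants $C,c>0$ may change from line to line. Statements in \cite{GK} are cited by the numbering of the arXiv version.

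\subsection{Approximation Schemes and Automorphism Groups}
An \emph{approximation scheme} in $\mA$ is a sequence of closed subspaces $X_0\subseteq X_1\subseteq\cdots$ with $1\in X_1$ and $X_mX_n\subseteq X_{m+n}$. We put $E_n(a)=\operatorname{dist}(a,X_n)$ and denote the closure of $\bigcup X_n$ by $\mA_0$. Each $E_n$ is a continuous seminorm, and $\mE_w(\mA)\subseteq\mA_0$ is a Banach space with the norm
\[
\norm a_{\mE_w}=\norm a+\sup_{n\geq 0} w(n)E_n(a).
\]

Let $(\psi_t)_{t\in\bbR^d}$ be a group of automorphisms of $\mA$ with $M=\sup_t\norm{\psi_t}<\infty$. The \emph{continuous elements} are those with $\psi_t(a)\to a$ as $t\to0$; they form the set $C(\mA)$. We write
\[
\Delta_t=\psi_t-\mathrm{id},\qquad \omega_h^{(k)}(a)=\sup_{\abs t_1\le h}\norm{\Delta_t^ka}.
\]
An element $a\in C(\mA)$ has \emph{bandwidth} $\sigma$, written $a\in X_\sigma$, if for every $a'\in\mA'$ the Fourier transform of $t\mapsto\langle a',\psi_t(a)\rangle$ is supported in $[-\sigma,\sigma]^d$. Here $\sigma$ may be real, and $E_\sigma(a)=\operatorname{dist}(a,X_\sigma)$. A finite measure $\mu$ acts on $C(\mA)$ by $\mu*a=\int\psi_{-t}(a)\,d\mu(t)$. This action respects convolution and has norm at most $M\norm\mu$.

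\begin{prop}[{\cite[3.14, 5.8, 5.11--5.13]{GK}}]\label{prop:GK}\hfill
\begin{enumerate}
\item[(i)] $(X_n)$ is an approximation scheme, $\mA_0=C(\mA)$, and $C(\mA)$ is inverse-closed in $\mA$.
\item[(ii)] If $a\in C(\mA)$, $f\in L^1(\bbR^d)$ and $\mF f$ is supported in $[-\sigma,\sigma]^d$, then $f*a\in X_\sigma$.
\item[(iii)] $E_\sigma(a)\le C\omega^{(1)}_{1/\sigma}(a)$ for $a\in C(\mA)$ and $\sigma>0$.
\end{enumerate}
\end{prop}

\subsection{Matrix Algebras}
We use the algebras $\mB(\ell^p)$ for $1\le p<\infty$, the Schur algebra $\mS_0$, and the algebra $\mC_0$ with norm $\sum_m\sup_x\abs{A(x,x-m)}$. The group
\[
\chi_t(A)(x,y)=e^{2\pi i(x-y)\cdot t}A(x,y)
\]
acts isometrically on each of them, and $X_n$ consists of the matrices with $A(x,y)=0$ for $\abs{x-y}>n$ \cite[5.7]{GK}. Let $A_n$ be the truncation of $A$ to this band. In $\mS_0$ and in $\mC_0$ we have $E_n(A)=\norm{A-A_n}$. Schur's test gives $\norm A_{\mB(\ell^p)}\le\norm A_{\mS_0}\le\norm A_{\mC_0}$. The algebra $\mC_0$ is inverse-closed in $\mB(\ell^2)$ \cite{Bas97}, \cite[2.3]{GK}.

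A matrix over $\bbN_0$ or $\bbZ$ is regarded as a matrix over $\bbZ^d$ by placing it on the first coordinate axis and extending it by zero.

\section{Smoothness and Approximation at Rapid Rates}

In this section $w$ is regular and $\varphi=\log w$. Constants depend only on $w$, $d$ and $M$. Concavity of $\varphi$ and monotonicity of $r$ give
\begin{equation}\label{eq:r}
r(\sigma)\le r(\tau)\le\frac\tau\sigma\,r(\sigma)\quad(1\le\sigma\le\tau),\qquad
4r(\sigma)^2\le k(\sigma)\le Cr(\sigma)^2 .
\end{equation}
Since $\varphi$ is Lipschitz on $[1,\infty)$, we have $E_\sigma(a)\le C\norm a_{\mE_w}/w(\sigma)$ for all real $\sigma\ge1$.

The idea behind Theorem~\ref{thm:JB} is the following. The symbol of $2^{-k}\Delta^k_{1/(2\sigma)}$ has modulus $\abs{\sin(\pi\xi/2\sigma)}^k$, which is a bump of width $\sigma/\sqrt k$ around $\xi=\sigma$. For $k=k(\sigma)$ this is the length over which $w$ grows by a fixed factor.

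\subsection{From Approximation to Smoothness}
We use an inequality of Bernstein \cite[Section~11.4]{Boas}: if $g$ is entire of exponential type at most $\beta\le\pi$ and bounded on $\bbR$, then
\[
\abs{g(s+1)-g(s)}\le2\sin(\beta/2)\norm g_\infty \qquad (s\in\bbR).
\]
For $b\in X_\tau$ the function $g(s)=\langle a',\psi_{st}(b)\rangle$ has type at most $2\pi\tau\abs t_1$. Applying the inequality $k$ times gives
\begin{equation}\label{eq:bern}
\norm{\Delta_t^kb}\le M\big(2\sin(\pi\tau\abs t_1)\big)^k\norm b\qquad(b\in X_\tau,\ \tau\abs t_1\le\tfrac12).
\end{equation}

\begin{prop}\label{prop:bern}
The supremum in \eqref{eq:smooth} is at most $C\norm a_{\mE_w}$.
\end{prop}

\begin{proof}
Let $\norm a_{\mE_w}\le1$. Fix $\sigma\ge1$ and $\abs t_1\le1/(2\sigma)$, and write $r=r(\sigma)$, $k=k(\sigma)$ and $J=\lfloor\varphi(\sigma)-\varphi(1)\rfloor$. For $0\le j\le J$ define $\tau_j\in[1,\sigma]$ by $\varphi(\tau_j)=\varphi(\sigma)-j$. Then
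\[
j=\int_{\tau_j}^\sigma r(u)\,\frac{du}u\le r\log\frac{\sigma}{\tau_j},\qquad\text{so}\qquad \tau_j\le\sigma e^{-j/r}.
\]
Choose $b_j\in X_{\tau_j}$ with $\norm{a-b_j}\le Ce^j/w(\sigma)$. The same estimate holds for $b_{J+1}=0$. Thus
\[
a=(a-b_0)+\sum_{j=0}^J(b_j-b_{j+1}),\qquad b_j-b_{j+1}\in X_{\tau_j},\quad\norm{b_j-b_{j+1}}\le\frac{Ce^j}{w(\sigma)} .
\]
Since $\norm{\Delta_t^k}\le M2^k$, inequality \eqref{eq:bern} yields
\begin{equation}\label{eq:bsum}
2^{-k}\norm{\Delta_t^ka}\le\frac C{w(\sigma)}\Big(1+\sum_{j=0}^Je^j\sin^k\big(\tfrac\pi2e^{-j/r}\big)\Big).
\end{equation}

For $0\le u\le1$, concavity gives $\sin(\pi u/4)\ge u/\sqrt2$, that is, $\cos(\pi u/2)\le1-u^2$. Hence
\[
\sin(\pi x/2)\le1-(1-x)^2\le \frac{2x}{1+x^2}\qquad(0\le x\le1),
\]
which says that $\sin(\frac\pi2e^{-s})\le1/\cosh s$ for $s\geq 0$. Moreover, $\tanh s\ge s/(1+s)$ implies $\log\cosh s\ge s^2/(2+2s)$. For integers $j\ge0$ we obtain
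\[
k\log\cosh(j/r)\ge\frac{2(r+1)j^2}{r+j}\ge2j .
\]
So the sum in \eqref{eq:bsum} is at most $\sum_{j\geq0} e^{-j}$.
\end{proof}

\subsection{From Smoothness to Approximation}
If $g=\mF\mu$ for a finite measure $\mu$ on $\bbR$, and $1\le\nu\le d$, we write
\[
g(D_\nu)a=\int_\bbR\psi_{-se_\nu}(a)\,d\mu(s),\qquad a\in C(\mA).
\]
These operators commute, and $g\mapsto g(D_\nu)$ is multiplicative. We estimate their norms by the Carlson-Beurling inequality
\begin{equation}\label{eq:CB}
\norm{\mF\inv g}_1\le C\norm g_2^{1/2}\norm{g'}_2^{1/2},
\end{equation}
which follows from the theorems of Cauchy-Schwarz and Plancherel.

\begin{prop}\label{prop:jack}
If $a\in C(\mA)$, $\norm a\le1$, and the supremum in \eqref{eq:smooth} is at most $1$, then $\norm a_{\mE_w}\le C$.
\end{prop}

\begin{proof}
\emph{Step 1. A partition of unity adapted to $w$.} Put
\[
\sigma_0=1,\qquad k_j=k(\sigma_j),\qquad L_j=\frac{\sigma_j}{2\sqrt{k_j}},\qquad\sigma_{j+1}=\sigma_j+L_j .
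\]
Then $\sigma_{j+1}\le\frac32\sigma_j$, and by \eqref{eq:r} the ratios $L_{j+1}/L_j$ are bounded above and below. Also,
\begin{equation}\label{eq:steps}
c\le r(\sigma_j)\log\Big(1+\frac1{2\sqrt{k_j}}\Big)\le\varphi(\sigma_{j+1})-\varphi(\sigma_j)\le L_j\varphi'(\sigma_j)\le\frac14 .
\end{equation}
In particular $\sigma_j\to\infty$. Let $v_j$ be the even continuous function that equals $1$ on $[0,\sigma_j]$, vanishes on $[\sigma_{j+1},\infty)$, and is linear in between. For $j\ge1$ let $h_j=v_j-v_{j-1}$. It consists of two hat functions with peaks at $\pm\sigma_j$ and widths comparable to $L_j$. By \eqref{eq:CB}, $\norm{\mF\inv h_j}_1\le C$.

\emph{Step 2. One block.} We claim that
\begin{equation}\label{eq:block}
\norm{h_j(D_\nu)a}\le C/w(\sigma_j).
\end{equation}
The operator $\Delta_{e_\nu/(2\sigma_j)}$ has the symbol
\[
e^{\pi i\xi/\sigma_j}-1=2i\,e^{\pi i\xi/(2\sigma_j)}\sin\frac{\pi\xi}{2\sigma_j}.
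\]
Therefore it suffices to bound $\norm{\mF\inv m_j}_1$ for $m_j(\xi)=h_j(\xi)\sin^{-k_j}(\pi\xi/2\sigma_j)$. On the support of $h_j$ write $\abs\xi=\sigma_j(1+u)$. Then $\abs u\le\min(\frac12,C/\sqrt{k_j})$, and the sine has modulus $\cos(\pi u/2)\ge e^{-2u^2}$. Hence $\sin^{-k_j}(\pi\xi/2\sigma_j)$ is bounded by $C$ there, and its derivative is bounded by $Ck_j\abs u/\sigma_j\le C/L_j$. It follows that $\norm{m_j}_2^2\le CL_j$ and $\norm{m_j'}_2^2\le C/L_j$. Now \eqref{eq:CB} proves \eqref{eq:block}.

\emph{Step 3. Summation.} If $b\in C(\mA)$ and $\sum_j\norm{h_j(D_\nu)b}<\infty$, then
\begin{equation}\label{eq:tail}
\big(1-v_J(D_\nu)\big)b=\sum_{j>J}h_j(D_\nu)b .
\end{equation}
Indeed, the difference of the two sides lies in $C(\mA)$ and is annihilated by $g(D_\nu)$ for every $g\in C_c^\infty(\bbR)$. These operators contain an approximate identity, so the difference is zero.

Let $S\subseteq\{1,\dots,d\}$ be nonempty. By Step~1 and \eqref{eq:block},
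\[
\Big\lVert\prod_{\nu\in S}h_{j_\nu}(D_\nu)a\Big\rVert\le \frac{C}{w(\sigma_{j})},\qquad j=\max_{\nu\in S}j_\nu .
\]
At most $m^d$ tuples with all $j_\nu>J$ have maximum $J+m$. Applying \eqref{eq:tail} in each coordinate of $S$ and using \eqref{eq:steps}, we obtain
\[
\Big\lVert\prod_{\nu\in S}\big(1-v_J(D_\nu)\big)a\Big\rVert\le\frac C{w(\sigma_J)}\sum_{m\ge1}m^de^{-cm}\le\frac C{w(\sigma_J)} .
\]
The element $a_J=v_J(D_1)\cdots v_J(D_d)a$ lies in $X_{\sigma_{J+1}}$ by Proposition~\ref{prop:GK}(ii), and $a-a_J$ is a signed sum of the $2^d-1$ products just estimated. Consequently, for $\sigma_{J+1}\le\sigma\le\sigma_{J+2}$,
\[
E_\sigma(a)\le C/w(\sigma_J)\le Ce^{1/2}/w(\sigma).
\]
For $\sigma<\sigma_1$ we use $E_\sigma(a)\le\norm a$.
\end{proof}

Propositions~\ref{prop:bern} and~\ref{prop:jack} prove Theorem~\ref{thm:JB}, with equivalence of the corresponding norms.

\section{Inverse-Closed Approximation Algebras}

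\subsection{Sufficiency of Kesten's Bound}
Here $\mA$ is a Banach algebra with an arbitrary approximation scheme. The link with probability is that the approximation errors of a product behave like the tail of a sum of independent random variables.

\begin{lem}\label{lem:prod}
Let $\eta,\eta_1,\eta_2,\dots$ be independent and identically distributed with values in $\bbN_0$. Suppose that $\norm{a_i}\le1$ and $E_n(a_i)\le\bbP(\eta>n)$ for all $n$ and $1\le i\le k$. Then
\[
E_n(a_1\cdots a_k)\le12^k\,\bbP(\eta_1+\dots+\eta_k>n).
\]
\end{lem}

\begin{proof}
Let $Q(u)=\min\{n\geq 0:\bbP(\eta>n)\le u\}$ for $0<u\le1$. We may assume that $\eta_i=Q(u_i)$, where the $u_i$ are independent and uniformly distributed in $(0,1]$. Put $n_j=Q(2^{-j})$. For fixed $i$ the events $\Omega_{ij}=\{2^{-j-1}<u_i\le2^{-j}\}$ are disjoint, and $\eta_i\ge n_j$ on $\Omega_{ij}$.

Choose $b_{ij}\in X_{n_j}$ with $\norm{a_i-b_{ij}}\le2^{1-j}$ and $b_{i0}=0$. Then $a_i=\sum_{j\ge1}a_{ij}$, where
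\[
a_{ij}=b_{ij}-b_{i,j-1}\in X_{n_j},\qquad\norm{a_{ij}}\le6\cdot2^{-j}=12\,\bbP(\Omega_{ij}).
\]
Expand the product. The terms with $n_{j_1}+\dots+n_{j_k}\le n$ lie in $X_n$, so
\[
E_n(a_1\cdots a_k)\le12^k\sum_{n_{j_1}+\dots+n_{j_k}>n}\bbP(\Omega_{1j_1}\cap\dots\cap\Omega_{kj_k}).
\]
The events in this sum are disjoint and contained in $\{\eta_1+\dots+\eta_k>n\}$.
\end{proof}

\begin{thm}\label{thm:suff}
If $w$ satisfies \eqref{K}, then $\mE_w(\mA)$ is a Banach algebra and is inverse-closed in $\mA_0$.
\end{thm}

\begin{proof}
If $a,b$ lie in the unit ball of $\mE_w(\mA)$, Lemma~\ref{lem:prod} gives
\[
E_n(ab)\le144\,\bbP(Y_2>n)\le C/w(n).
\]
So $\mE_w(\mA)$ is a Banach algebra.

Now let $a\in\mE_w(\mA)$ and $a\inv\in\mA_0$. Choose $b\in\bigcup X_n$ such that $x=1-ba$ has norm at most $1/48$. Then $x\in\mE_w(\mA)$, and for some $m\in\bbN$,
\[
E_n(24x)\le\tfrac12\min\Big(1,\frac m{w(n)}\Big)\le1-\Big(1-\frac1{w(n)}\Big)^m\le\bbP(Y_m>n)\qquad(n\ge0).
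\]
Apply Lemma~\ref{lem:prod} with $\eta=Y_m$, and \eqref{K} with $\lambda^m=3/2$. We obtain
\[
E_n(x^k)\le2^{-k}\,\bbP(Y_{mk}>n)\le C(3/4)^k/w(n).
\]
Thus $\sum_k x^k$ converges in $\mE_w(\mA)$, and $a\inv=(1-x)\inv b\in\mE_w(\mA)$.
\end{proof}

By Proposition~\ref{prop:GK}(i), $\mA_0$ is inverse-closed in $\mA$ when the scheme comes from an automorphism group. This is also true when $\mA$ is a symmetric Banach $*$-algebra and $X_n^*=X_n$ \cite[4.1]{GK}. In both cases $\mE_w(\mA)$ is inverse-closed in $\mA$.

\subsection{Necessity of Kesten's Bound}
Convolution operators show the necessity of \eqref{K} in $\mC_0$. In the operator norm we do not have such an exact formula for their approximation errors. We construct instead a matrix whose inverse records the tails of all partial sums in single entries.

\begin{lem}\label{lem:test}
Let $\eta,\eta_1,\eta_2,\dots$ be independent, identically distributed and unbounded, with values in $\bbN_0$. Put $\theta=1/20$ and
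\[
g(y)=\sum_{k=0}^\infty\theta^k\,\bbP(\eta_1+\dots+\eta_k\ge y),\qquad y\in\bbZ .
\]
There is a nonnegative matrix $U$ over $\bbN_0$ with
\[
\norm U_{\mS_0}\le3,\qquad\norm{U-U_n}_{\mS_0}\le3\,\bbP(\eta>n),
\]
such that $B=(I-U/4)\inv$ has the following property. For every $y\ge1$ there is $z\ge y$ with $B(z,0)\ge g(y)/(2g(0))$.
\end{lem}

\begin{proof}
The function $g$ is positive, nonincreasing, constant for $y\le0$, and tends to $0$ as $y\to\infty$. With $p_j=\bbP(\eta=j)$ we have
\begin{equation}\label{eq:renew}
g(y)=\theta\sum_{j\ge0}p_j\,g(y-j)\qquad(y\ge1),
\end{equation}
and in particular $g(1)\le\theta g(0)$. Let $Z=\{z_0<z_1<\cdots\}$ be the set of integers $z$ with $\lfloor\log_2g(z+1)\rfloor<\lfloor\log_2g(z)\rfloor$. Then $z_0=0$. For $y\in\bbZ$ let $\pi(y)$ be the least element of $Z$ that is at least $y$. By the definition of $Z$,
\begin{equation}\label{eq:levels}
g(y)\le2g(\pi(y)),\qquad g(z_{l+3})\le\tfrac14g(z_l).
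\end{equation}

For $j\ge0$ define a matrix $V_j$ by
\[
V_j\big(z_l,\pi(z_l-j)\big)=1\quad\text{if}\quad\pi(z_l-j)<\min(z_l,\,z_{l+3}-j),
\]
all other entries being zero. Each row has at most one nonzero entry. If $V_j(z_l,x)=1$, then $x<z_l\le x+j<z_{l+3}$. Hence $V_j$ has bandwidth $j$, and each column has at most three nonzero entries. So $\norm{V_j}_{\mS_0}\le3$, and $U=\sum_jp_jV_j$ satisfies both norm estimates.

Let $f=g\cdot\mathbf 1_Z$ and $l\ge1$. The point $\pi(z_l-j)$ equals $z_l$, or is at least $z_{l+3}-j$, or is the column of an entry of $V_j$ in row $z_l$. In all three cases
\[
g(\pi(z_l-j))\le g(z_l)+g(z_{l+3}-j)+(V_jf)(z_l).
\]
Multiply by $2\theta p_j$ and sum over $j$. By \eqref{eq:renew} and \eqref{eq:levels},
\[
g(z_l)\le2\theta g(z_l)+2g(z_{l+3})+2\theta(Uf)(z_l)\le\tfrac6{10}\,g(z_l)+\tfrac1{10}(Uf)(z_l).
\]
Thus $f\le g(0)\mathbf 1_{\{0\}}+\frac14Uf$ pointwise. Since $f$ is bounded, $U\ge0$ and $\norm{U/4}_{\mS_0}\le3/4$, iteration gives $f(z)\le g(0)B(z,0)$ for all $z$. Take $z=\pi(y)$ and use \eqref{eq:levels} once more.
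\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Theorem~\ref{thm:suff} and Proposition~\ref{prop:GK}(i) show that (i) implies (ii). Statement (iii) is the case $\mA=\mB(\ell^2)$ of (ii). Statement (iv) follows from the case $\mA=\mC_0$, because $\mC_0$ is inverse-closed in $\mB(\ell^2)$.

(iv)$\Rightarrow$(i). Let $F(x,y)=\bbP(\zeta_1=x-y)$ for $x,y\in\bbZ$. In $\mC_0$, and also in $\mS_0$, we have $\norm F=1$ and $E_n(F)=1/w(n)$. For $\lambda>1$ the Neumann series gives, in either norm,
\begin{equation}\label{eq:conv}
E_n\big((I-F/\lambda)\inv\big)=\sum_{k\ge1}\lambda^{-k}\,\bbP(Y_k>n).
\end{equation}
By (iv) this is $O(1/w(n))$, which implies \eqref{K}.

(iii)$\Rightarrow$(i). Let $\eta$ be unbounded with $\bbP(\eta>n)=O(1/w(n))$, and take $U$ and $B$ from Lemma~\ref{lem:test}. By Schur's test $I-U/4$ lies in $\mE_w(\mB(\ell^2))$, so (iii) gives $E_n(B)=O(1/w(n))$. Since $E_n(B)\ge B(z,0)$ for all $z>n$, it follows that $g(n+1)=O(1/w(n))$. Therefore
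\begin{equation}\label{eq:twenty}
\bbP(\eta_1+\dots+\eta_k>n)\le C_\eta\,20^k/w(n)\qquad\text{for all }k,n .
\end{equation}
The choice $\eta=\zeta_1$ shows that $\bbP(Y_m>n)=O(1/w(n))$ for every $m$. So we may also choose $\eta=Y_m$ in \eqref{eq:twenty}, and we find
\[
\bbP(Y_k>n)\le\bbP(Y_{m\lceil k/m\rceil}>n)\le C_m\,20^{k/m}/w(n).
\]
As $m$ is arbitrary, this is \eqref{K}.
\end{proof}

\begin{rem}
The test matrices are approximated at the rate $1/w$ by their truncations. Thus \eqref{K} remains necessary if the hypothesis in (iii) is strengthened to $\norm{A-A_n}_{\mB(\ell^2)}=O(1/w(n))$, which is the form used in \cite[Theorem~1.2]{GK}.
\end{rem}

\subsection{Examples}
(1) \emph{Doubling rates.} If $w(2x)\le Cw(x)$, then for some $\gamma$,
\[
\bbP(Y_k>n)\le k/w(\lfloor n/k\rfloor)\le Ck^\gamma/w(n).
\]
So \eqref{K} holds. This covers polynomial and logarithmic rates.

(2) \emph{Subexponential rates.} Kesten's lemma \cite[IV.4, Lemma~7]{AN} states that \eqref{K} holds whenever $\bbP(Y_2>n)/\bbP(\zeta_1>n)\to2$. This is the case for $w(n)=e^{cn^\beta}$ with $0<\beta<1$, and for $w(n)\sim\exp(n/\log^sn)$ with $s>0$; see \cite[Sections~1.3 and~1.4]{EKM}. For these rates, Theorems~\ref{thm:JB} and~\ref{thm:K} show that the continuous elements satisfying \eqref{eq:smooth} form an inverse-closed subalgebra of $\mA$.

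(3) \emph{The GRS condition is not enough.} Let $0=N_1<N_2<\cdots$ be integers. Let $\log w$ be the concave function with $w(0)=1$ and slope $1/i$ on $[N_i,N_{i+1}]$, say $\log w(x)=\alpha_i+x/i$ there. Then $w$ satisfies the GRS condition. For $n=N_{i+1}\geq 2N_i$,
\begin{align*}
w(n)\,\bbP(Y_2>n)&\ge w(n)\sum_{N_i<j\le n-N_i}\bbP(\zeta_1=j)\,\bbP(\zeta_2>n-j)\\
&=(N_{i+1}-2N_i)(e^{1/i}-1)e^{-\alpha_i}.
\end{align*}
Since $\alpha_i$ depends only on $N_1,\dots,N_i$, this is unbounded if the $N_i$ grow fast enough. Then \eqref{K} fails.

\section{Slow Rates and the Schur Algebra}

We first put \eqref{D} in dyadic form. For $t>0$ let
\[
\Theta(t)=\int_t^\infty\frac{\log w(e^s)}{s^2}\,ds,\qquad\Sigma(t)=\sum_{j\ge1}2^{-j}\log w(e^{2^jt}).
\]
By the substitution $x=e^s$ and the monotonicity of $w$, condition \eqref{D} holds if and only if $\Theta(t)=\infty$ for one, and then all, $t>0$. Splitting the integral at the points $2^jt$ gives
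\begin{equation}\label{eq:cond}
t\,\Theta(t)\le\Sigma(t)\le2t\,\Theta(2t).
\end{equation}

\subsection{Equality of Spectral Radii}

\begin{prop}\label{prop:radius}
Let $\mA\subseteq\mB$ be Banach algebras with a common identity, and let $\mA$ have an approximation scheme. Assume that for some $C_0,\gamma>0$,
\begin{equation}\label{eq:nik}
\norm a_\mA\le C_0\big(n^\gamma\norm a_\mB+E_n(a)\big)\qquad(a\in\mA,\ n\ge1).
\end{equation}
If $w$ satisfies \eqref{D}, then $\rho_\mA(a)=\rho_\mB(a)$ for all $a\in\mE_w(\mA)$.
\end{prop}

\begin{proof}
We always have $\rho_\mB(a)\le\rho_\mA(a)$. If the inequality is strict, we may rescale so that $\rho_\mB(a)<\rho_\mA(a)=1$. Then $\norm{a^k}_\mA\ge1$ for all $k$, and there is $t>0$ such that $\norm{a^k}_\mB\le e^{-2\gamma tk}$ for large $k$.

For $b\in\mA$ and $x\in X_n$ we have $b^2-x^2=(b-x)b+x(b-x)$. Since $E_n(b)\le\norm b_\mA$, this gives $E_{2n}(b^2)\le3\norm b_\mA E_n(b)$. By induction,
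\[
E_{2^jN}(a^{2^j})\le3^jP_j\,E_N(a),\qquad\text{where } P_j=\prod_{i<j}\norm{a^{2^i}}_\mA\ge1 .
\]
Apply \eqref{eq:nik} to $a^{2^j}$ with $n=2^jN_j$ and $N_j=\lceil e^{2^jt}\rceil$. The term $C_0n^\gamma\norm{a^{2^j}}_\mB$ tends to zero. For large $j$ it is therefore at most $\frac12\norm{a^{2^j}}_\mA$, and we obtain
\[
P_{j+1}=P_j\norm{a^{2^j}}_\mA\le2C_0\,3^jP_j^2\,E_{N_j}(a)\le\frac{C\,3^jP_j^2}{w(e^{2^jt})}.
\]
Take logarithms and divide by $2^{j+1}$:
\[
\frac{\log w(e^{2^jt})}{2^{j+1}}\le\frac{\log P_j}{2^j}-\frac{\log P_{j+1}}{2^{j+1}}+\frac{\log(C3^j)}{2^{j+1}} .
\]
On summing over $j$, the first two terms on the right telescope, and $\log P_j\ge0$. Hence $\Sigma(t)<\infty$. By \eqref{eq:cond} this contradicts \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}(i)]
Note that $\mS_w\subseteq\mE_w(\mS_0)$, because $\norm{A-A_n}_{\mS_0}\le\norm A_{\mS_w}/w(n)$. The action of $A$ on $\ell^\infty$ is the adjoint of the action of its transpose on $\ell^1$, so we may assume $p<\infty$. The entries of a matrix are bounded by its operator norm. Hence every $G\in\mS_0$ satisfies
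\[
\norm G_{\mS_0}\le(2n+1)^d\norm G_{\mB(\ell^p)}+\norm{G-G_n}_{\mS_0}.
\]
This is \eqref{eq:nik} for the pair $\mS_0\subseteq\mB(\ell^p)$.

The matrix $A$ is a limit of banded matrices in $\mB(\ell^p)$. By Proposition~\ref{prop:GK}(i), so is $A\inv$. Choose $B$ of bandwidth $m$, say, such that $R=I-BA$ has norm less than $1$ on $\ell^p$. Then $B\in\mS_0$, and in $\mS_0$ we have $E_{n+m}(R)\le\norm B E_n(A)$. Thus $R\in\mE_{\tilde w}(\mS_0)$ for the rate $\tilde w(x)=w(\max(x-m,0))$, which also satisfies \eqref{D}. Proposition~\ref{prop:radius} gives $\rho_{\mS_0}(R)<1$. Therefore $A\inv=\sum_kR^kB\in\mS_0$. The statement on spectra follows by applying this to $A-zI$.
\end{proof}

\subsection{A Tree with Short Edges}
Fix an integer $q\ge2$. Let $\mT$ be the tree of finite words over $\{1,\dots,q\}$. The \emph{level} of a word is its length, and the children of a word are obtained by appending one letter. For $n\geq1$ let $\nu(n)$ be the exponent of the largest power of $2$ that divides $n$. The following numbering is the van Emde Boas layout~\cite{BDF}.

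\begin{lem}\label{lem:veb}
There is a bijection $\iota\colon\mT\to\bbN_0$ such that
\[
\abs{\iota(x)-\iota(y)}\le q^{2^{\nu(n)+1}}
\]
whenever $x$ has level $n\geq 1$ and $y$ is its parent.
\end{lem}

\begin{proof}
Let $\mT_j$ be the set of words of length less than $2^j$, and let $R_j=\#\mT_j\le q^{2^j}$. The set $\mT_{j+1}$ is the disjoint union of $\mT_j$ and the sets $u_m\mT_j$, where $u_1,u_2,\dots$ are the words of length $2^j$. Let $\iota$ map the empty word to $0$, and extend it from $\mT_j$ to $\mT_{j+1}$ by
\[
\iota(u_mx)=mR_j+\iota(x),\qquad x\in\mT_j .
\]
Then $\iota$ maps each $\mT_j$ bijectively onto $\{0,\dots,R_j-1\}$.

Assume the estimate in $\mT_j$, and consider an edge of $\mT_{j+1}$ whose child has level $n\ge2^j$. If $n=2^j$, then $\nu(n)=j$ and both endpoints lie in $[0,R_{j+1})$. If $n>2^j$, then the edge lies in some $u_m\mT_j$. It has the same length as an edge of $\mT_j$ at level $n-2^j$, and $\nu(n-2^j)=\nu(n)$.
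\end{proof}

\begin{prop}\label{prop:tree}
Assume that \eqref{D} fails, and let $2<p<\infty$. There is a symmetric matrix $H\in\mS_w$ with nonnegative entries and $\norm H_{\mB(\ell^2)}\le2/3$ such that every complex number of modulus at most $1$ is an eigenvalue of $H$ on $\ell^p$.
\end{prop}

\begin{proof}
Identify $\mT$ with $\bbN_0$ by Lemma~\ref{lem:veb}, and put $c_n=1/w(q^{2^{\nu(n)+1}})\le1$. Let $T(x,y)=c_n/q$ if $x$ has level $n$ and $y$ is its parent, and $T(x,y)=0$ otherwise. Set $H_0=T+T^*$. Every vertex has $q$ children and at most one parent, so the lemma gives $\norm{H_0}_{\mS_w}\le2$. The column sums of $T$ are at most $1$, and its row sums are at most $1/q$. By Schur's test, $\norm{H_0}_{\mB(\ell^2)}\le2q^{-1/2}$.

At most $n/2^j$ of the integers $1\le i\le n$ have $\nu(i)=j$. Together with \eqref{eq:cond} this yields
\[
\log\frac1{c_1\cdots c_n}\le n\sum_{j\ge0}2^{-j}\log w(q^{2^{j+1}})=2n\,\Sigma(\log q)\le n\delta\log q,
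\]
where $\delta=4\Theta(2\log q)$. Since \eqref{D} fails, $\delta\to0$ as $q\to\infty$. Fix $q$ so large that
\begin{equation}\label{eq:q}
4q^{\delta+1/p-1/2}<1 .
\end{equation}

Let $\abs z\le3q^{-1/2}$. A function $f$ that takes the value $u_n$ on level $n$ satisfies $H_0f=zf$ if and only if
\[
c_1u_1=zu_0,\qquad c_{n+1}u_{n+1}+\frac{c_n}q\,u_{n-1}=zu_n\quad(n\ge1).
\]
Solve this recursion with $u_0=1$. The numbers $y_n=c_1\cdots c_nu_n$ satisfy
\[
y_0=1,\qquad y_1=z,\qquad y_{n+1}=zy_n-\frac{c_n^2}q\,y_{n-1}.
\]
By induction $\abs{y_n}\le(4q^{-1/2})^n$, and so $\abs{u_n}\le(4q^{\delta-1/2})^n$. Now \eqref{eq:q} shows that $\norm f_p^p=\sum_nq^n\abs{u_n}^p<\infty$. The matrix $H=\frac13q^{1/2}H_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}(ii) and (iii)]
For (ii) take $A=I-H$. Its spectrum on $\ell^2$ lies in $[1/3,5/3]$, and it has a null vector in $\ell^p\subseteq\ell^\infty$. In particular $A\inv\notin\mS_0$.

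For (iii), condition \eqref{D} is necessary by (ii), and \eqref{K} is necessary by \eqref{eq:conv}. Conversely, let both hold, and let $A\in\mE_w(\mS_0)$ be invertible on $\ell^2$. Then $A\inv\in\mS_0$ by (i), and $A\inv\in\mE_w(\mS_0)$ by Theorem~\ref{thm:K}(ii).
\end{proof}

\begin{rem}
The matrix $H$ is self-adjoint and has nonreal spectrum on $\ell^\infty$. Hence no Banach $*$-subalgebra of $\mS_0$ that contains $H$ is symmetric. This applies to $C(\mS_0)$, the closure of the banded matrices in the Schur norm, which is therefore neither symmetric nor inverse-closed in $\mB(\ell^2)$.
\end{rem}

\subsection{Weighted Schur Algebras}
Let $w$ be a rate with $w(m+n)\le w(m)w(n)$ for $m,n\in\bbN_0$, so that $\mS_w$ is a Banach algebra. The counterpart of \eqref{K} is the following condition: for every $0<\varepsilon\le1$ there is $C_\varepsilon$ such that
\begin{equation}\label{W}\tag{W}
w(n_1+\dots+n_k)\le C_\varepsilon\,2^k\prod_{i=1}^k\max\big(1,\varepsilon w(n_i)\big)
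\end{equation}
for all $k\geq1$ and $n_1,\dots,n_k\in\bbN_0$.

\begin{thm}\label{thm:W}
For a submultiplicative rate $w$, the algebra $\mS_w$ is inverse-closed in $\mB(\ell^2)$ if and only if \eqref{D} and \eqref{W} hold.
\end{thm}

\begin{proof}
Assume \eqref{D} and \eqref{W}, and let $A\in\mS_w$ be invertible on $\ell^2$. By Theorem~\ref{thm:S}(i) and Proposition~\ref{prop:GK}(i), $A\inv$ is a limit of banded matrices in $\mS_0$. Choose a banded $B$ such that $R=I-BA$ satisfies $\norm R_{\mS_0}\le1/8$. Then $R\in\mS_w$. Choose $\varepsilon$ with $\varepsilon\norm R_{\mS_w}\le1/8$, and put
\[
\tilde R(x,y)=\abs{R(x,y)}\max\big(1,\varepsilon w(\abs{x-y})\big),
\]
so that $\norm{\tilde R}_{\mS_0}\le1/4$. Expanding $R^k$ as a sum over paths and using \eqref{W}, we get
\[
\abs{R^k(x,y)}\,w(\abs{x-y})\le C_\varepsilon2^k\tilde R^k(x,y).
\]
Thus $\norm{R^k}_{\mS_w}\le C_\varepsilon2^{-k}$, and $A\inv=\sum_kR^kB\in\mS_w$.

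Conversely, let $\mS_w$ be inverse-closed. Then \eqref{D} holds by Theorem~\ref{thm:S}(ii). It suffices to prove \eqref{W} for tuples of positive integers. For each such tuple choose integers $x_0<\dots<x_k$ with $x_i-x_{i-1}=n_i$, using disjoint intervals for different tuples. Let
\[
R(x_i,x_{i-1})=\frac1{2\max(1,\varepsilon w(n_i))},
\]
all other entries being zero. Then $\norm R_{\mS_0}\le1/2$ and $\norm R_{\mS_w}\le1/(2\varepsilon)$. Hence $(I-R)\inv\in\mS_w$. Its entry at $(x_k,x_0)$ is $\prod_iR(x_i,x_{i-1})$, which gives \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}(iv)]
The concave function $\varphi=\log w$ vanishes at $0$ and is therefore subadditive. It remains to show that \eqref{W} is equivalent to the GRS condition.

Condition \eqref{W} with $\varepsilon=1/w(N)$ gives $w(kN)\le C2^k$. Hence $\limsup w(n)^{1/n}\le2^{1/N}$ for every $N$.

Conversely, assume $\varphi(s)/s\to0$. Put $L=\log(1/\varepsilon)$ and
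\[
\phi(n)=\log2+\max(0,\varphi(n)-L).
\]
Choose $N\geq1$ with $\varphi(N)\ge L$, and $s_0\ge N$ with $\varphi(s)/s\le(\log2)/N$ for $s\ge s_0$. For such $s$ we claim that
\[
\phi(n)\ge\frac ns\,(\varphi(s)-L)\qquad(0\le n\le s).
\]
For $n\le N$ the right side is at most $\log2$. On $[N,s]$ the function $\phi$ is concave, and the inequality holds at both endpoints. This proves the claim. If $s=n_1+\dots+n_k\ge s_0$, summation gives $\varphi(s)\le L+\sum_i\phi(n_i)$. So \eqref{W} holds with $C_\varepsilon=\max(1/\varepsilon,w(s_0))$.
\end{proof}

\begin{ex}
Without concavity, \eqref{W} is strictly stronger than the GRS condition. Let
\[
\log w(x)=\max\Big\{\sqrt x,\ \sup_{i\ge1}\min\big(x/i!,\ i\cdot i!\big)\Big\}.
\]
Then $(\log w(x))/x$ is nonincreasing, so $w$ is submultiplicative. With $N_i=(i!)^2$ we have $\log w(x)=x/i!$ on $[N_i,iN_i]$. Thus $w$ satisfies the GRS condition, but $w(iN_i)=w(N_i)^i$, and \eqref{W} fails for $\varepsilon=1/4$. So $\mS_w$ is not inverse-closed in $\mB(\ell^2)$, although $w$ grows faster than every power.
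\end{ex}

\subsection{H\"older Classes in the Schur Algebra}
Finally we translate \eqref{D} back into smoothness. It specifies how far the H\"older-Zygmund condition of \cite{GK} can be weakened.

\begin{cor}
Let $\Omega\colon(0,\infty)\to(0,1]$ be nondecreasing with $\Omega(0+)=0$, and let $\Omega(h)/h$ be nonincreasing. The algebra of all $A\in\mS_0$ with $\norm{\chi_t(A)-A}_{\mS_0}=O(\Omega(\abs t_1))$ is inverse-closed in $\mB(\ell^2)$ if and only if
\[
\int_0^{1/2}\frac{\log(1/\Omega(h))}{h\log^2h}\,dh=\infty .
\]
\end{cor}

\begin{proof}
Put $w(x)=1/\Omega(1/\max(x,1))$. The integral diverges exactly when \eqref{D} holds. The algebra is contained in $\mE_w(\mS_0)$ by Proposition~\ref{prop:GK}(iii). It contains $\mS_w$, because
\[
\abs{e^{2\pi im\cdot t}-1}\le2\pi\min(1,\abs m\abs t_1)\le2\pi\,\Omega(\abs t_1)\,w(\abs m).
\]
It is inverse-closed in $\mS_0$, because $\Delta_t(A\inv)=-\chi_t(A\inv)\,\Delta_t(A)\,A\inv$. The assertion now follows from parts (i) and (ii) of Theorem~\ref{thm:S}.
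\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J.~M. Almira and U.~Luther. Inverse closedness of approximation algebras. \emph{J. Math. Anal. Appl.}, 314:30--44, 2006.

\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, New York, 1972.

\bibitem{Bar} B.~A. Barnes. The spectrum of integral operators on Lebesgue spaces. \emph{J. Operator Theory}, 18:115--132, 1987.

\bibitem{Bas97} A.~G. Baskakov. Asymptotic estimates for elements of matrices of inverse operators, and harmonic analysis. \emph{Sibirsk. Mat. Zh.}, 38:14--28, 1997.

\bibitem{BDF} M.~A. Bender, E.~D. Demaine, and M.~Farach-Colton. Cache-oblivious B-trees. \emph{SIAM J. Comput.}, 35:341--358, 2005.

\bibitem{BL} P.~J. Bickel and M.~Lindner. Approximating the inverse of banded matrices by banded matrices with applications to probability and statistics. arXiv:1002.4545, 2010.

\bibitem{Boas} R.~P. Boas. \emph{Entire Functions}. Academic Press, New York, 1954.

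\bibitem{Bra} L.~Brandenburg. On identifying the maximal ideals in Banach algebras. \emph{J. Math. Anal. Appl.}, 50:489--510, 1975.

\bibitem{CW} L.~Chen and Q.~Wang. Spectral invariance and Gevrey regularity for groups with strongly subexponential growth. arXiv:2607.03074, 2026.

\bibitem{CNW} J.~Chover, P.~Ney, and S.~Wainger. Functions of probability measures. \emph{J. Analyse Math.}, 26:255--302, 1973.

\bibitem{EKM} P.~Embrechts, C.~Kl\"uppelberg, and T.~Mikosch. \emph{Modelling Extremal Events}. Springer, Berlin, 1997.

\bibitem{FKS} S.~Foucart, Y.~Kryakin, and A.~Shadrin. On the exact constant in the Jackson-Stechkin inequality for the uniform metric. \emph{Constr. Approx.}, 29:157--179, 2009.

\bibitem{GK} K.~Gr\"ochenig and A.~Klotz. Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices. \emph{Constr. Approx.}, 32:429--466, 2010. arXiv:0904.0386.

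\bibitem{GK14} K.~Gr\"ochenig and A.~Klotz. Norm-controlled inversion in smooth Banach algebras, II. \emph{Math. Nachr.}, 287:917--937, 2014.

\bibitem{GL} K.~Gr\"ochenig and M.~Leinert. Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices. \emph{Trans. Amer. Math. Soc.}, 358:2695--2711, 2006.

\bibitem{GT} Y.~Grushka and S.~Torba. Direct theorems in the theory of approximation of vectors in a Banach space with exponential type entire vectors. \emph{Methods Funct. Anal. Topology}, 13:267--278, 2007.

\bibitem{Jaf} S.~Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7:461--476, 1990.

\bibitem{Klo12} A.~Klotz. Spectral invariance of Besov-Bessel subalgebras. \emph{J. Approx. Theory}, 164:268--296, 2012.

\bibitem{Klo14} A.~Klotz. Inverse closed ultradifferential subalgebras. \emph{J. Math. Anal. Appl.}, 409:615--629, 2014.

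\bibitem{KB} L.~K\"ohldorfer and P.~Balazs. Wiener pairs of Banach algebras of operator-valued matrices. arXiv:2407.16416, 2024.

\bibitem{SS} C.~E. Shin and Q.~Sun. Differential subalgebras and norm-controlled inversion. arXiv:1911.08679, 2019.

\bibitem{Sun} Q.~Sun. Wiener's lemma for infinite matrices. \emph{Trans. Amer. Math. Soc.}, 359:3099--3123, 2007.

\bibitem{Tes} R.~Tessera. The inclusion of the Schur algebra in $B(\ell^2)$ is not inverse-closed. \emph{Monatsh. Math.}, 164:115--118, 2011.

\bibitem{Tor} S.~Torba. Inverse theorems in the theory of approximation of vectors in a Banach space with exponential type entire vectors. arXiv:0809.4030, 2008.

\bibitem{WY} T.~Watanabe and K.~Yamamuro. Ratio of the tail of an infinitely divisible distribution on the line to that of its L\'evy measure. \emph{Electron. J. Probab.}, 15:44--74, 2010.

\end{thebibliography}
\end{document}
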